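\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lem}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{problem}[proposition]{Problem}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\var}{\operatorname{Var}}
\newcommand*{\abs}[1]{\lvert#1\rvert}

\title{Expected cluster size on an infinitely generated group:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Georgakopoulos and Haslegrave that the expected cluster size $\chi(\la)$ in their percolation model on $\bigoplus_{i\geq1}\mathbb{Z}_b$ is at least exponential and at most doubly exponential in $\la$. With one further page we show that $\log\log\chi(\la)\sim\la$, which sharpens a theorem of Easo, Hutchcroft and Kurrek.
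\end{abstract}

\section{Introduction}

We revisit the long range percolation model of Georgakopoulos and Haslegrave \cite{GH}, in which clusters have finite expected size however large the parameter is, and derive their bounds on this size from first principles.
\medskip

Fix an integer $b\geq2$, and let $\Gamma=\bigoplus_{i\geq1}\mathbb{Z}_b$, with identity $o$. For distinct $x,y\in\Gamma$ put $h(x,y)=\max\{i:x_i\neq y_i\}$. Given $\la>0$, form a random multi-graph on $\Gamma$ in which the numbers of edges between the pairs $\{x,y\}$ are independent, with the Poisson distributions $\Po(\la b^{1-2h(x,y)})$.\footnote{This is the `Poisson edge model' of \cite[Section 2]{GH}: $h(x,y)$ is the height of the lowest common ancestor of $x$ and $y$ in the canopy tree.} Write $G(\la)$ for the component of $o$, and $\chi(\la)$ for its expected number of vertices. Our main purpose is to give a simpler proof of the following result.

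\begin{thm}[{\cite[Theorem 1.2]{GH}}]\label{main}
There are constants $c,C>0$, depending only on $b$, such that for every $\la>0$,
\[\ee^{c\la}<\chi(\la)<\ee^{\ee^{C\la}}\,.\]
\end{thm}

In \cite{GH} the graph $G(\la)$ is first introduced in a different way, through the following operation on rooted multi-graphs, in which all random choices are independent.
\begin{equation}\label{split}
\begin{minipage}[c]{0.88\linewidth}
Split every vertex into $b$ children, and put $\Po(\la/b)$ new edges between any two children of the same vertex. Pass each end of each old edge, and also the root, to a uniformly random child of the vertex that held it. Keep only the component of the new root.
\end{minipage}
\end{equation}
The one lemma that we need for Theorem~\ref{main} also shows quickly that the two definitions agree.

\begin{proposition}[{cf.\ \cite[Proposition 1.1]{GH}}]\label{invariant}
Among random connected rooted multi-graphs whose root has almost surely finite degree, $(G(\la),o)$ is the only one, up to equality in distribution, that is invariant under \eqref{split}.
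\end{proposition}

Easo, Hutchcroft and Kurrek \cite{EHK} proved that the upper bound of Theorem~\ref{main} has the correct form, that is, $\log\log\chi(\la)=\Theta(\la)$. B\"aumler and Hutchcroft \cite[Section 1.2]{BH} later raised the question of the precise constant. The explicit form of our upper bound, together with a short second moment argument, determines it.

\begin{thm}\label{sharp}
As $\la\to\infty$ we have $\log\log\chi(\la)=(1+o(1))\la$.
\end{thm}

In the notation of \cite{EHK} we have $b=L^d$ and $\la=\beta/b$, so that the constant there is $L^{-d}$.

\subsection{Earlier proofs}

The group $\Gamma$ is also known as the hierarchical lattice. That $G(\la)$ is almost surely finite was shown by Koval, Meester and Trapman \cite{KMT}; see also Dawson and Gorostiza \cite{DG}. The reason is that $\Gamma$ is exhausted by finite subgroups $L_n$, each of which is isolated with the same probability $\ee^{-\la}$. These events are not independent, and the argument of \cite{KMT} recovers independence by exploring a random sequence of scales.

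Both earlier proofs of the upper bound start from a quantitative exploration of this kind. In \cite{GH} its duration is dominated by a geometric sum of geometric variables; this is followed by a branching process comparison between finite and infinite volume, and by a second one which yields a non-linear recursion for the cluster density. The shorter proof in \cite[Section 4.2]{EHK} uses the exploration to bound a correlation length, and passes to $\chi$ by quoting a consequence of the BK inequality.

The proof below has no exploration. We look instead at the \emph{last} scale at which the cluster grows. This involves just two independent events, and gives exponential decay of the cluster density at once (Lemma~\ref{decay}). To pass from the density to $\chi$ we use essentially the same finite-size inequality as \cite{EHK}. It belongs to a family going back to Hammersley \cite{Ham}, for which see also Duminil-Copin and Tassion \cite{DCT}, and we prove the case we need by a standard conditioning. No correlation inequality, branching process or self-similarity is required.

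The lower bound of Theorem~\ref{main} was obtained in \cite{GH} from invariance under \eqref{split} and a lemma on couplings of identically distributed variables. We replace this by a union bound. The doubly exponential lower bound of \cite{EHK} uses a renormalisation of a site-bond model, with sprinkling, and Theorem~\ref{sharp} is proved without these tools. Its proof does draw on older ideas. Following dense clusters through the scales goes back to Newman and Schulman \cite{NS}, vertices whose clusters are large at every scale appear in \cite{Tra,KMT}, and tracking the mean square of a block average is in the spirit of Dyson \cite{Dys}. The closest earlier result to Theorem~\ref{sharp} is the sharp threshold of \cite{BH} for the existence of an infinite cluster when $\la$ is allowed to grow with $h(x,y)$.

\subsection{Outline of the paper}

Section~\ref{notation} fixes notation, and Section~\ref{size} contains the whole proof of Theorem~\ref{main}. The later sections are not needed for it: we prove Proposition~\ref{invariant} in Section~\ref{secinv} and Theorem~\ref{sharp} in Section~\ref{secsharp}. None of the proofs uses a result from the papers cited above.

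\section{Some notation for blocks}\label{notation}

For $n\geq0$ let $L_n=\{x\in\Gamma:x_i=0\text{ for all }i>n\}$, a subgroup of order $b^n$. Its cosets are the \emph{$n$-blocks}. The definition of the model gives the following rates.
\begin{enumerate}[(i)]
\item Two distinct $n$-blocks in the same $(n+1)$-block are joined by $\Po(\la/b)$ edges.
\item A vertex of $L_n$ sends $\Po\bigl((1-1/b)\la b^{-j}\bigr)$ edges to $L_{j+1}\setminus L_j$ for each $j\geq n$, and hence $\Po(\la b^{-n})$ edges to $\Gamma\setminus L_n$.
\end{enumerate}

Let $K_n(x)$ be the set of vertices joined to $x$ by a path inside the $n$-block of $x$, and write
\[K_n=K_n(o)\,,\qquad \rho_n=\abs{K_n}/b^n\,,\qquad \chi_n=\EE\abs{K_n}\,.\]
The sets $K_n$ increase to the vertex set $K$ of $G(\la)$, so $\chi_n$ increases to $\chi(\la)$. By translation invariance, $\EE\abs{K_n(x)}=\chi_n$ for every $x$.

\section{Expected size of $G(\la)$}\label{size}

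In this section we prove Theorem~\ref{main}, with explicit bounds on both sides.

\subsection{Lower bound}

\begin{proposition}\label{lower}
For every $\la>0$ we have $\chi(\la)>\ee^{\la/b}/(4b)$.
\end{proposition}
\begin{proof}
Let $n\geq0$ be maximal with $b^n-1\leq\ee^{\la/b}/2$. In each $j$-block of $L_n$, for $1\leq j\leq n$, fix one $(j-1)$-block and require it to have an edge to each of the other $b-1$. These are $b^n-1$ requirements, and by (i) each fails with probability $\ee^{-\la/b}$. So with probability at least $1/2$ they all hold, in which case every $j$-block of $L_n$ spans a connected graph, by induction on $j$. Thus $\chi(\la)\geq b^n/2>\ee^{\la/b}/(4b)$.
\end{proof}

\subsection{Upper bound}

The idea is that each time the sequence $(K_n)$ grows, it has probability at least $\ee^{-\la}$ of never growing again.

\begin{lem}\label{decay}
Both $p_n:=\PP(K\neq K_n)$ and $\EE\rho_n$ are at most $(1-\ee^{-\la}/2)^n$.
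\end{lem}
\begin{proof}
We have $K\neq K_n$ exactly when $K_n$ sends an edge to $\Gamma\setminus L_n$, and $K_{n+1}\neq K_n$ exactly when it sends one to $L_{n+1}\setminus L_n$. Condition on the edges inside $L_n$. By (ii), and since $1-\ee^{-ts}\geq t(1-\ee^{-s})$ for $t\in[0,1]$,
\[p_n=\EE(1-\ee^{-\la\rho_n})\geq p_0\,\EE\rho_n\qquad\text{and}\qquad
\PP(K_{n+1}\neq K_n)\geq\EE(1-\ee^{-\la\rho_n/2})\geq p_n/2\,.\]
The event $K_{n+1}\neq K_n$ depends only on the edges inside $L_{n+1}$. Independently of these, with probability $\ee^{-\la}$ no edge leaves $L_{n+1}$, and then $K=K_{n+1}$. Hence
\[p_n-p_{n+1}=\PP(K=K_{n+1}\neq K_n)\geq\ee^{-\la}p_n/2\,,\]
and so $p_0\,\EE\rho_n\leq p_n\leq p_0(1-\ee^{-\la}/2)^n$, where $0<p_0<1$.
\end{proof}

\begin{proposition}\label{upper}
For every $\la>0$ we have $\log_b\chi(\la)\leq\lceil2\ee^{\la}\log(1+\la)\rceil$.
\end{proposition}
\begin{proof}
Let $0\leq n\leq N$. Condition on $K_n=S$ and on all edges meeting $S$. Since these edges determine whether $K_n=S$, the graph spanned by $L_N\setminus S$ keeps its original distribution. Every vertex of $K_N\setminus S$ is connected in this graph to a neighbour $y$ of $S$, and the component of each such $y$ has expected size at most $\chi_N$. All these neighbours lie outside $L_n$, so by (ii) their unconditional expected number is at most $\la\,\EE\rho_n$. Therefore
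\begin{equation}\label{exit}
\chi_N\leq\chi_n+\la\chi_N\,\EE\rho_n=(b^n+\la\chi_N)\,\EE\rho_n\,.
\end{equation}
For $n=\lceil2\ee^{\la}\log(1+\la)\rceil$, Lemma~\ref{decay} gives $\EE\rho_n\leq1/(1+\la)$. As $\chi_N$ is finite, \eqref{exit} then rearranges to $\chi_N\leq b^n$. Now let $N\to\infty$.
\end{proof}

It remains to choose constants that work for all $\la>0$. For $\la\geq1/2$, Proposition~\ref{upper} gives $\log\chi(\la)\leq\ee^{3\la}\log b<\ee^{C\la}$ with $C=3+2\log b$, while for $\la\leq1/2$ the case $n=0$ of \eqref{exit} gives $\chi(\la)\leq2<\ee$. For $\la\geq\la_0:=2b\log(4b)$, Proposition~\ref{lower} gives $\chi(\la)>\ee^{\la/(2b)}$, while $\chi(\la)\geq1+p_0=2-\ee^{-\la}>\ee^{c\la}$ on $(0,\la_0]$ if $c>0$ is small enough. Theorem~\ref{main} follows.\qed

\section{Proof of Proposition~\ref{invariant}}\label{secinv}

Let $X$ be a random connected rooted multi-graph whose root has almost surely finite degree $D$, and apply \eqref{split} to it $n$ times. The operation never merges components, so we may postpone discarding them until the end.

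Label the descendants of the root by $L_n$, with coordinate $1$ recording the latest split. Two descendants $x,y$ were separated by a split that was followed by $h(x,y)-1$ others, so each of the $\Po(\la/b)$ edges then created between their ancestors becomes an $x$--$y$ edge with probability $b^{2-2h(x,y)}$. By Poisson thinning, the new edges among the descendants form a copy of our model on $L_n$. The new root and the $D$ old edge-ends lie at uniformly random points of $L_n$, independently of each other and of the new edges.

The component of the new root is therefore a copy of the graph spanned by $K_n$, unless one of the old edge-ends falls in that copy. So its distribution is within total variation distance $\EE\min\{1,D\,\EE\rho_n\}+p_n$ of that of $(G(\la),o)$. This tends to $0$ by Lemma~\ref{decay}, so if $X$ is invariant then it is distributed as $(G(\la),o)$. Conversely, the root of $G(\la)$ has degree $\Po(\la)$, and $(G(\la),o)$ is invariant because it is the total variation limit of the iterates of any such $X$.\qed

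\section{The constant in the double exponential}\label{secsharp}

In this section we prove Theorem~\ref{sharp}. By Proposition~\ref{upper}, it suffices to fix $\eps\in(0,1/3)$ and show that
\begin{equation}\label{goal}
\liminf_{\la\to\infty}\la^{-1}\log\log\chi(\la)\geq1-3\eps\,.
\end{equation}
For $A\subseteq\Gamma$ write $d_j(A)=\abs{A\cap L_j}/b^j$. Let
\[W_n=\{x\in\Gamma:\abs{K_j(x)}\geq\eps b^j\text{ for all }j\leq n\}\qquad\text{and}\qquad m_n=\PP(o\in W_n)\,.\]
Then $\EE d_j(W_n)=m_n$ for every $j$. Since $\chi(\la)\geq\eps b^nm_n$, our task is to show that $m_n$ decreases slowly.

\subsection{Fluctuations and cuts}

The first lemma bounds the fluctuations in the density of $W_n$ over all scales together.

\begin{lem}\label{variance}
For every $k\geq0$ we have $\sum_{n\geq0}\var d_{n+k}(W_n)\leq2b^{-k}$.
\end{lem}
\begin{proof}
Put $v_n=\var d_n(W_n)$. Whether $x\in W_n$ is decided inside the $n$-block of $x$, so $d_{n+k}(W_n)$ is the average of $b^k$ independent copies of $d_n(W_n)$, and has variance $b^{-k}v_n$. As $W_{n+1}\subseteq W_n$,
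\[\EE\bigl(d_{n+1}(W_{n+1})^2\bigr)\leq\EE\bigl(d_{n+1}(W_n)^2\bigr)=m_n^2+v_n/b\leq\EE\bigl(d_n(W_n)^2\bigr)-v_n/2\,.\]
Summing over $n$ gives $\sum_nv_n\leq2$.
\end{proof}

The second lemma is deterministic. Set $r=\lceil2/\eps\rceil$ and let $N\geq r$. Give each pair $\{x,y\}\subseteq L_N$ the \emph{weight} $b^{1-2h(x,y)}$, and call it \emph{long} if $h(x,y)>N-r$. For disjoint $A,B\subseteq L_N$, let $w(A,B)$ be the total weight of the long pairs with one vertex in each.

\begin{lem}\label{cut}
If $A\subseteq L_N$ satisfies $d_N(A)<\eps\leq d_j(A)$ for all $j<N$, then $w(A,L_N\setminus A)\geq1-2\eps$.
\end{lem}
\begin{proof}
For $N-r\leq j<N$, let $s$ and $t$ be the densities of $A$ in $L_j$ and in $L_{j+1}\setminus L_j$. The pairs between these two sets are long, and contribute $w_j=(1-1/b)\bigl(s(1-t)+(1-s)t\bigr)$ to $w(A,L_N\setminus A)$. We have
\[w_j\geq(1-1/b)(s-t)=d_j(A)-d_{j+1}(A)\qquad\text{and}\qquad w_j\geq\tfrac12\min\{s,1-s\}\,.\]
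If $d_j(A)\geq1-\eps$ for some $j$ in this range, the first bound gives $w_j+\dots+w_{N-1}\geq1-2\eps$. Otherwise the second shows that each of the $r$ contributions is at least $\eps/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

Put $\delta=\eps b^{-r}/2$, choose $k\geq r$ with $2b^{-k}\leq\delta^3/3$, and let $M=2^{b^k/\eps}$. These constants do not depend on $\la$. We claim that if $m_n\geq1-\delta$ and $N=n+k$, then
\begin{equation}\label{loss}
m_{N-1}-m_N\leq\delta^{-2}\var d_N(W_n)+M\ee^{-(1-3\eps)\la}\,.
\end{equation}

Write $W=W_n\cap L_N$. By Chebyshev's inequality, the first term on the right bounds the probability that $d_N(W)<1-2\delta$. Suppose instead that $d_N(W)\geq1-2\delta$, and that $o\in W_{N-1}\setminus W_N$. Then Lemma~\ref{cut} applies to $A=K_N$, because $K_N\cap L_j\supseteq K_j$. By (ii), the long pairs containing any one vertex weigh at most $b^{r-N}$ in total, so those meeting $L_N\setminus W$ weigh at most $2\delta b^r=\eps$. Thus $S=K_N\cap W$ satisfies
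\begin{equation}\label{closed}
w(S,W\setminus S)\geq1-3\eps\,,\quad\text{and no edge joins $S$ to $W\setminus S$.}
\end{equation}
Now condition on the edges inside $n$-blocks. This determines $W$ and the clusters $K_n(x)$, and reveals nothing about long pairs, since $k\geq r$. The clusters $K_n(x)$ with $x\in W$ have at least $\eps b^n$ vertices each, so they divide $W$ into at most $b^k/\eps$ classes, and $K_N\cap W$ is a union of classes. There are at most $M$ unions $S$ of classes, and each satisfies \eqref{closed} with conditional probability at most $\ee^{-(1-3\eps)\la}$. This proves \eqref{loss}.

As $\la\to\infty$, the probability that all pairs in $L_k$ are adjacent tends to $1$, so we may assume that $m_k\geq1-\delta/3$. Let $T>k$ be the least index with $m_T<1-\delta$; it exists because $\eps b^nm_n\leq\chi(\la)<\infty$. Summing \eqref{loss} over $k<N\leq T$ and applying Lemma~\ref{variance}, we obtain
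\[2\delta/3\leq m_k-m_T\leq\delta/3+TM\ee^{-(1-3\eps)\la}\,.\]
Hence $T\geq\delta\ee^{(1-3\eps)\la}/(3M)$. Since $\chi(\la)\geq\eps(1-\delta)b^{T-1}$, this gives \eqref{goal}.\qed

\section{An open problem}

Theorem~\ref{sharp} and Proposition~\ref{upper} place $\ee^{-\la}\log\chi(\la)$ between $\ee^{-o(\la)}$ and $O(\log\la)$, which leaves the following refinement of \cite[Problem 8.1]{GH}.

\begin{problem}
What is the order of $\ee^{-\la}\log\chi(\la)$ as $\la\to\infty$?
\end{problem}

\end{document}
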